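# Expurgated Random Coding: Optimal Prefactors and Improved Exponents

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the best subcode of a constant-composition random code on a discrete memoryless channel with a fixed, possibly mismatched, decoding metric. Let $-\rho<-1$ be the slope of the expurgated exponent. In the generic case, the known $O(n^{-1/2})$ prefactor is improved to $O(n^{-(1+\rho)/2})$ when half of the codewords are discarded, and no rule for discarding them gives a smaller order. Starting from a random code of slightly higher rate improves the prefactor further, to $O(n^{-(3\rho-1)/2})$. This order is again optimal for the ensemble when the dominant joint distribution of two codewords is a symmetric positive definite matrix. When that matrix is not symmetric positive semidefinite, the Csiszár–Körner exponent itself is strictly improved. Singular channels and the straight-line part of the exponent are also treated.

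## I. Introduction

At low rates, a random code is improved by removing codewords that lie too close to others. Gallager [2, Sec. 5.7] generates $2M-1$ codewords and keeps $M$ of them. This leaves two questions: how well does the best choice of $M$ codewords perform, and what is gained by choosing them from a much larger pool? We give bounds that answer the first question up to a constant factor. For the second, we show that the answer is governed by whether a single-letter matrix is positive definite.

### A. System Setup

Let $W(y|x)$ be a memoryless channel with finite alphabets $\mathcal X$ and $\mathcal Y$, and put $k=|\mathcal X|$. The decoder maximizes $q^n(\boldsymbol x,\boldsymbol y)=\prod_i q(x_i,y_i)$ over the codebook, with ties counted as errors. The metric $q$ is non-negative, and positive wherever $W$ is. Maximum-likelihood (ML) decoding is the case $q=W$. The pairwise error probability is
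$$\pi(\boldsymbol x,\bar{\boldsymbol x})=\mathbb P\big[q^n(\bar{\boldsymbol x},\boldsymbol Y)\ge q^n(\boldsymbol x,\boldsymbol Y)\mid \boldsymbol X=\boldsymbol x\big].$$

Fix an input distribution $Q$, and remove the letters outside its support. Let $Q_n=Q+O(1/n)$ be types, and let $\mathcal V$ be the type class of $Q_n$. For a rate $R>0$, set
$$M=\lceil e^{nR}\rceil,\qquad M'\ge 2M-1,\qquad L=\log(M'/M).$$
The *mother code* consists of $M'$ independent codewords, uniform on $\mathcal V$ unless another distribution is specified. Among its subcodes of size $M$, let $p^*_{\max}$ be the smallest maximal error probability and $p^*_{\rm avg}$ the smallest average error probability. These are random variables, and $p^*_{\rm avg}\le p^*_{\max}$.

### B. Previous Work

Csiszár and Körner [3] obtained the expurgated exponent for a general metric. Scarlett, Peng, Merhav, Martinez and Guillén i Fàbregas [1] derived it by expurgating random codes. They also proved that the i.i.d. version of the exponent is attained with an $O(n^{-1/2})$ prefactor under a non-singularity assumption [1, Thm. 8]. To our knowledge, this is the best general prefactor available. For random coding without expurgation, slope-dependent prefactors were found in [4], [5]. Later work on expurgation shows that most mother codes are good [6], refines the union bound [7], and replaces deletion by sequential generation [8]. These results concern exponents rather than prefactors.

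Under ML decoding, Jelinek [9] showed that multi-letter input distributions cannot improve the expurgated exponent when a matrix of Bhattacharyya coefficients is positive semidefinite. Improvements for channels violating this condition are studied in [10], [11]. A related use of negative Fourier coefficients in lattice packing appears in [12]. Our exponent improvement uses the same multi-letter idea. It shows that any failure of positive semidefiniteness suffices, including the asymmetry that mismatch can create.

Our achievability argument adapts the use of sparse graphs by Jiang and Vardy [13], who improved the Gilbert–Varshamov bound by a factor of order $n$ (see [14] for linear codes). The converse uses a weighted form of the Kleitman–Winston method [15], which was combined with eigenvalue bounds in [16] and applied to codes in [17]. Bounding eigenvalues on a type class through traces and dimensions of representations follows [18], [19]. The additional step needed here is to determine the sign of the large eigenvalues.

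### C. Contributions

- Section II gives non-asymptotic achievability and converse bounds for selecting $M$ codewords from $M'$.
- Section III states the asymptotic results, which are proved in Sections IV and V:
  - Theorem 3 gives an improved prefactor for every $M'$, with no non-singularity assumption. Corollary 1 specializes it to the setting of [1, Thm. 8].
  - Theorem 4 gives matching lower bounds that hold for all subcodes simultaneously.
  - Theorem 5 gives an exponent strictly above that of [1], [3] whenever the dominant joint distribution is not symmetric positive semidefinite.

### D. Notation

Logarithms are natural. For matrices, $\langle A,B\rangle=\sum A(x,\bar x)B(x,\bar x)$, $|A|^2=\langle A,A\rangle$, and $\succeq$ is the semidefinite order. The letters $c,C$ denote positive constants independent of $n$ and $M'$, which may change between occurrences. We write $\asymp$ for equality up to such constants. Asymptotic statements are for sufficiently large $n$, and "w.h.p." means with probability tending to one.

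## II. Non-Asymptotic Bounds

In this section, $\boldsymbol X_1,\dots,\boldsymbol X_{M'}$ are independent with an arbitrary common distribution $P_{\boldsymbol X}$. Given a symmetric function $h$ with values in $[0,1]$, let $G(h)$ be the random graph that joins $i$ and $j$ with probability $h_{ij}=h(\boldsymbol X_i,\boldsymbol X_j)$, independently given the codewords.

**Theorem 1.** *For $t>0$, let*
$$h(\boldsymbol x,\bar{\boldsymbol x})=\min\Big\{1,\frac{\pi(\boldsymbol x,\bar{\boldsymbol x})+\pi(\bar{\boldsymbol x},\boldsymbol x)}{t}\Big\},\qquad \tau=\mathbb E[h_{12}h_{13}h_{23}],\tag{1}$$
*and let $p>0$ satisfy $p\ge\mathbb E[h_{12}]$. Put $\zeta=2/(M'^2p)$ if $\mathbb E[h_{12}|\boldsymbol X_1]$ is constant, and $\zeta=1/2$ otherwise.*

*(a) If $M'=2M-1$ and $8Mp\le1$, then $p^*_{\max}\le t$ with probability at least $1-\zeta$.*

*(b) If $16Mp\le\log(M'p)$, then $p^*_{\max}\le2t(L+2)$ with probability at least $1-\zeta-M'^2\tau/3-e^{-2M}$.*

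*Proof.* Both $\sum_{i<j}h_{ij}$ and the number of edges of $G(h)$ have mean at most $M'^2p/2$. Each exceeds $M'^2p$ with probability at most $\zeta$. In general this is Markov's inequality. When $\mathbb E[h_{12}|\boldsymbol X_1]$ is constant, the summands are uncorrelated and Chebyshev's inequality applies.

For (a), an index $i$ with $\sum_{j\ne i}\pi(\boldsymbol X_i,\boldsymbol X_j)>t$ has $\sum_{j\ne i}h_{ij}\ge1$. Outside the exceptional event, there are at most $2M'^2p<M$ such indices. Remove them and apply the union bound.

For (b), the graph has more than $M'/2$ triangles with probability at most $M'^2\tau/3$. Outside the exceptional events, deleting a vertex from each triangle leaves a triangle-free graph with at least $M'/2$ vertices and average degree at most $4M'p$. By Shearer's theorem [20], a triangle-free graph with $v$ vertices and average degree at most $D$, where $D\ge e$, has an independent set of size at least $v(\log D-1)/D$. Thus $G(h)$ has an independent set of size at least $\log(M'p)/(8p)\ge2M$.

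For a set $\mathcal I$ of $2M$ indices, let $w(\mathcal I)$ be the sum of $\pi(\boldsymbol X_i,\boldsymbol X_j)$ over ordered pairs of distinct indices in $\mathcal I$. Given the codewords, $\mathcal I$ is independent with probability at most $e^{-w(\mathcal I)/t}$. There are at most $e^{2M(L+1)}$ such sets. Hence, except with probability $e^{-2M}$, every independent one has $w(\mathcal I)\le2Mt(L+2)$. Keeping the better half of such a set proves (b). ∎

The next bound shows that if $h$ has a substantial average on every large set of sequences, then it has a substantial sum on every subcode.

**Theorem 2.** *Let $h$ be symmetric with values in $[0,\frac12]$, and let $\alpha,p\in(0,1)$. Suppose that*
$$\mathbb E[f(\boldsymbol X_1)f(\boldsymbol X_2)h_{12}]\ge p\,(\mathbb Ef)^2\tag{2}$$
*for all $[0,1]$-valued $f$ with $\mathbb Ef\ge\alpha$. Then the probability that some set $\mathcal I$ of $M$ indices has $\sum_{\{i,j\}\subset\mathcal I}h_{ij}\le\sigma$ is at most $e^{2\sigma}F_{M',M}(1)$, where*
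$$F_{M',M}(a)=\sum_{j=0}^{M}\binom{M'}{j}a^j(1-p)^{\binom j2}\,\mathbb P\big[\mathrm{Bin}(M'-j,\alpha)\ge M-j\big].\tag{3}$$

*Proof.* Retain each vertex $i$ of $G(h)$ independently with probability $f(\boldsymbol X_i)$. Let $Y_{M',M}(f)$ be the probability that some $M$ retained vertices are independent. Since $1-h\ge e^{-2h}$, a set as in the statement is independent with conditional probability at least $e^{-2\sigma}$. It therefore suffices to prove $Y_{M',M}(f)\le F_{M',M}(\mathbb Ef)$ for all $f$.

We use induction on $M$, the case $M=0$ being trivial. Differentiating (3) gives
$$F'_{M',M}(a)=M'F_{M'-1,M-1}\big((1-p)a\big).$$
Fix $\epsilon>0$, and let $f$ maximize $Y_{M',M}(f)-F_{M',M}(\mathbb Ef)-\epsilon\,\mathbb Ef$. Suppose that the maximum is positive. The term $j=0$ in (3) shows that $a=\mathbb Ef>\alpha$. By (2), some $\boldsymbol x$ with $P_{\boldsymbol X}(\boldsymbol x)f(\boldsymbol x)>0$ satisfies $\mathbb E[f(\boldsymbol X_2)h(\boldsymbol x,\boldsymbol X_2)]\ge pa$.

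Retaining a given vertex affects the event defining $Y$ only if its retained non-neighbors contain an independent set of size $M-1$. Hence, by induction,
$$\frac{\partial Y_{M',M}}{\partial f(\boldsymbol x)}\le M'P_{\boldsymbol X}(\boldsymbol x)\,Y_{M'-1,M-1}\big(f\cdot(1-h(\boldsymbol x,\cdot))\big)\le P_{\boldsymbol X}(\boldsymbol x)F'_{M',M}(a).$$
Decreasing $f(\boldsymbol x)$ then strictly increases the maximized quantity, a contradiction. Now let $\epsilon\to0$. ∎

## III. Prefactors and Exponents

### A. Preliminary Definitions

On triples with $W(y|x)q(\bar x,y)>0$, define $\ell(x,\bar x,y)=\log\frac{q(\bar x,y)}{q(x,y)}$. Let $\mathcal T$ be the set of distributions on these triples with $P_X=P_{\bar X}=Q$ and $\mathbb E_P[\ell]\ge0$. The exponent denoted $E^{\rm cc}_{\rm ex}(Q,R)$ in [1] is
$$E=\min_{P\in\mathcal T:\ I_P(X;\bar X)\le R}D(P\|Q\times Q\times W)-R.\tag{4}$$
Let $P^\circ$ be the minimizer when the rate constraint is dropped, and define
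$$R_\infty=\min_{P\in\mathcal T}I_P(X;\bar X),\qquad R_{\rm x}=I_{P^\circ}(X;\bar X),\qquad R_{\rm cr}=I_{P^\circ}(\bar X;X,Y).$$
The exponent is infinite below $R_\infty$ and linear above $R_{\rm x}$, and $R_{\rm cr}$ plays the role of the critical rate.

Let $\Omega$ be the union of the supports of the members of $\mathcal T$, and let $\mathcal E$ be its projection onto $(x,\bar x)$. Note that $\Omega$ contains every $(x,x,y)$ with $W(y|x)>0$. Let $b$ be the number of connected components of the graph $(\mathcal X,\mathcal E)$, ignoring directions. Under ML decoding, this is the confusability graph.

**Lemma 1.** *Let $R>R_\infty$. The minimizer in (4) is unique, has support $\Omega$, and equals $P^*(x,\bar x)V(y|x,\bar x)$, where*
$$V(y|x,\bar x)=W(y|x)e^{s\ell(x,\bar x,y)+d(x,\bar x)},\qquad P^*(x,\bar x)=e^{a(x)+\bar a(\bar x)-d(x,\bar x)/\rho}\tag{5}$$
*for some $s\ge0$, $\rho\ge1$ and functions $a,\bar a$, with $d$ normalizing $V$ on $\Omega$. We have $s\,\mathbb E_{P^*\times V}[\ell]=0$. If $R<R_{\rm x}$, then $\rho>1$ and $I_{P^*}(X;\bar X)=R$. Otherwise we may, and do, take $\rho=1$. With $I^*=I_{P^*}(X;\bar X)$ and $D^*=\langle P^*,d\rangle$,*
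$$E=D^*+\rho(I^*-R).\tag{6}$$
*If also $R<R_{\rm cr}$, then $D^*\ge E>0$ and $I_{P^*\times V}(\bar X;X,Y)>R$.*

*Proof.* See Appendix A. ∎

Here $-\rho$ is the slope of a supporting line to the exponent at $R$. If $\ell$ has the form $f(\bar x)-f(x)$ on $\Omega$, the constraint on $\mathbb E[\ell]$ is vacuous there, and we take $s=0$. There are then three cases:

- **Case 1:** $s>0$, and on $\Omega$ the function $\ell$ depends on $y$ for some $(x,\bar x)$.
- **Case 2:** $s>0$, and on $\Omega$ the function $\ell$ depends only on $(x,\bar x)$.
- **Case 3:** $s=0$.

Let $\nu=\mathbb 1\{\text{Case 1}\}$ and $g=\mathbb 1\{\rho>1\}+\mathbb 1\{\text{Case 2}\}$, and define
$$\kappa=\frac{\nu+\rho(g+1-b)}{2},\qquad \varepsilon_n=n^{-\kappa}e^{-nE}.\tag{7}$$

### B. Statement of the Results

**Theorem 3.** *For any $(W,q,Q)$, any $R\in(R_\infty,R_{\rm cr})$ and any $M'\ge2M-1$, w.h.p.*
$$p^*_{\max}\le C\min\{L,n\}^{1-\rho}\,n^{-\kappa}e^{-nE}.$$

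**Theorem 4.** *For any $(W,q,Q)$ and $R\in(R_\infty,R_{\rm cr})$, there are $c,\gamma>0$ such that w.h.p.*
$$p^*_{\rm avg}\ge c\,L^{1-\rho}\,n^{-\kappa}e^{-nE}$$
*under either of the following conditions:*

*(a) $M'\le2M$.*

*(b) $L\le\gamma n$, and the matrix $P^*$ is symmetric positive definite. In Case 2 we also assume ML decoding.*

For $b=1$, the prefactors are as follows. The first row is the generic case referred to in the abstract.

| | $R<R_{\rm x}$, $M'=2M-1$ | $R<R_{\rm x}$, $L\asymp n$ | $R_{\rm x}\le R<R_{\rm cr}$ |
|---|---|---|---|
| Case 1 | $n^{-(1+\rho)/2}$ | $n^{-(3\rho-1)/2}$ | $n^{-1/2}$ |
| Case 2 | $n^{-\rho}$ | $n^{-(2\rho-1)}$ | $n^{-1/2}$ |
| Case 3 | $n^{-\rho/2}$ | $n^{-(3\rho-2)/2}$ | $1$ |

The next result shows that Theorem 4(b) needs a positivity assumption.

**Theorem 5.** *Let $R>R_\infty$. Take an integer $j\ge2$ and a function $f:\mathcal X\to\mathbb C$ with $|f|\le1$ and $\mathbb E_Qf=0$, and put $z=\mathbb E_{P^*}\big[f(X)\overline{f(\bar X)}\big]$. If $L\ge\gamma n$ for a constant $\gamma>(\mathbb E_Q|f|^2)^j/j$, then w.h.p.*
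$$-\frac1n\log p^*_{\max}\ge E-\frac{\rho}{j}\log\Big(1+\frac12\operatorname{Re}z^j\Big)-o(1).\tag{8}$$
*If $P^*$ is not symmetric positive semidefinite, then for every $\gamma>0$ some admissible $(f,j)$ gives an exponent strictly larger than $E$.*

Theorem 4(a) shows that below $R_{\rm cr}$, no sharper analysis of Gallager's procedure on this ensemble can give an exponent above $E$. The exponent in [3], [8] with objective $D(P_{Y|X}\|W|Q)+[I_P(\bar X;X,Y)-R]^+$ also equals $E$ in this range, by the last assertion of Lemma 1. Theorem 5 goes beyond both.

For a direct comparison with [1, Thm. 8], let $d_s(x,\bar x)=-\log\sum_yW(y|x)\big(q(\bar x,y)/q(x,y)\big)^s$ and
$$E^{\rm iid}=\sup_{\rho\ge1,\,s\ge0}\Big\{-\rho\log\sum_{x,\bar x}Q(x)Q(\bar x)e^{-d_s(x,\bar x)/\rho}-\rho R\Big\}.$$

**Corollary 1.** *Assume, as in [1, Thm. 8], that $q$ and $W$ have the same zeros and that $\ell$ depends on $y$ for some $(x,\bar x)$. If $E^{\rm iid}>0$ is attained with $\rho>1$ and $s>0$, then there are codes of size $M$ with maximal error probability*
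$$O\big(n^{-(3\rho-1)/2}e^{-nE^{\rm iid}}\big).$$

### C. Examples

*Binary inputs.* A $2\times2$ matrix with equal marginals is symmetric. By (5), the condition $D^*>0$ gives $d(0,1)+d(1,0)>0$ and hence $\det P^*>0$. Case 2 cannot occur, since $\mathbb E[\ell]=0$ would force $\ell=f(\bar x)-f(x)$. Theorems 3 and 4 thus match for every binary-input channel, every metric, all $R\in(R_\infty,R_{\rm cr})$ and all $L\le\gamma n$. Under ML decoding, the binary symmetric channel is in Case 1 and the erasure channel is in Case 3.

*ML decoding.* Here $s=\frac12$ is a valid multiplier [1, Sec. III], and $d_{1/2}$ is the Bhattacharyya distance. The matrix $P^*$ is symmetric by uniqueness, so it is congruent to $[e^{-d_{1/2}(x,\bar x)/\rho}]$. If the rows of $W$ are distinct, the determinant of the latter is an exponential sum in $1/\rho$ that tends to one as $1/\rho\to\infty$. It therefore has finitely many zeros. Since $\rho$ determines $R$ below $R_{\rm x}$, either Theorem 4(b) applies or Theorem 5 improves the exponent, at all but finitely many $R\in(R_\infty,R_{\rm x})$.

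*A strict improvement under mismatch.* Let $Y=X+Z$ modulo 3, where $Z$ has probabilities $w_0>w_1>w_2>0$. Use minimum Hamming distance decoding, $q(x,y)=e^{\mathbb 1\{x=y\}}$. Then $R_\infty=0$ and
$$e^{-d(x,x+1)}=w_0e^{-s}+w_1e^s+w_2,\qquad e^{-d(x+1,x)}=w_0e^{-s}+w_2e^s+w_1.$$
Whenever $E>0$ we have $s>0$, so these two values differ. If $Q$ has full support, the products of $P^*$ around the two orientations of the triangle differ, and $P^*$ is not symmetric.

By [1, Prop. 1], $E$ increases to a fixed positive multiple of $\sum_{x<\bar x}Q(x)Q(\bar x)$ as $R\downarrow0$. This sum is $1/3$ for uniform $Q$, and at most $1/4$ if a letter is unused. Every optimal $Q$ therefore has full support at small rates. Thus Theorem 5 strictly improves on $\max_QE^{\rm cc}_{\rm ex}(Q,R)$ at all sufficiently small $R>0$.

## IV. Derivations of the Achievability Results

We write $\beta=1/\rho$, and assume $R_\infty<R<R_{\rm cr}$ in Sections IV-A, IV-B and V.

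### A. Estimates for Joint Types

The *count matrix* $N$ of two sequences is $n$ times their joint type. Let $\mathbb P_n(N)$ be its probability for two independent codewords, and write $\pi(N)$ for the pairwise error probability. Let $m(x,\bar x)=\mathbb E_V[\ell\,|\,x,\bar x]$. For $N$ supported on $\mathcal E$, put
$$\Delta=N-nP^*,\qquad u=\langle\Delta,d\rangle,\qquad v=\langle N,m\rangle.$$

Let $\mathcal L$ be the lattice of integer matrices supported on $\mathcal E$ with zero row and column sums. Since $\mathcal E$ contains the diagonal, its rank is $r=|\mathcal E|-2k+b$. The matrix $\Delta_0=P^*-\operatorname{diag}(Q)$ lies in its real span. As $d$ and $m$ vanish on the diagonal,
$$\langle\Delta_0,d\rangle=D^*>0,\qquad \langle\Delta_0,m\rangle=\langle P^*,m\rangle\ge0,\tag{9}$$
with equality in the last relation if $s>0$. In Case 2, $m$ does not vanish on $\mathcal L$, for otherwise $\ell=m$ would have the form $f(\bar x)-f(x)$. Hence in that case $d$ and $m$ are linearly independent functionals on $\mathcal L$.

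Let $\pi_\delta(N)$ be the probability that a pairwise error occurs and that the joint type of $(\boldsymbol x,\bar{\boldsymbol x},\boldsymbol Y)$ is within distance $\delta$ of $P^*\times V$.

**Lemma 2.** *We have $\pi(N)=0$ unless $N$ is supported on $\mathcal E$. There is a constant $C_1$ such that, for count matrices supported on $\mathcal E$,*
$$c\,e^{-C_1|\Delta|^2/n}\le\frac{\mathbb P_n(N)}{n^{(b-1-r)/2}e^{-nI^*+\beta u}}\le C\,e^{-c|\Delta|^2/n},\tag{10}$$
$$e^{nD^*+u}\pi(N)\le\begin{cases}\min\{1,\,Cn^{-1/2}(1+|\Delta|^2/n)\}&\text{Case 1}\\ e^{-sv}\mathbb 1\{v\ge0\}&\text{Case 2}\\ 1&\text{Case 3.}\end{cases}\tag{11}$$
*For each $\delta>0$, there is $\delta'>0$ such that $|\Delta|\le\delta'n$ implies*
$$e^{nD^*+u}\pi_\delta(N)\ge\begin{cases}c\,n^{-1/2}e^{-C_1|\Delta|^2/n}&\text{Case 1}\\ c\,e^{-sv}\mathbb 1\{v\ge0\}&\text{Cases 2 and 3.}\end{cases}\tag{12}$$

*Proof.* See Appendix B. ∎

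We use two counting facts, both obtained by comparing lattice sums with integrals. Let $\Delta$ range over a translate, by a bounded vector, of a fixed lattice of rank $r'$. Let $F$ be a linear map taking the span of the lattice onto $\mathbb R^{g'}$.

- **(F1)** The sum of $e^{-c|\Delta|^2/n}$ over points with $F(\Delta)$ in any given unit cube is at most $Cn^{(r'-g')/2}$.
- **(F2)** If $C_0$ is a large constant, any cube of side $C_0$ within distance $3\sqrt n$ of the origin contains $F(\Delta)$ for at least $cn^{(r'-g')/2}$ points with $|\Delta|\le C_0\sqrt n$.

These apply to $N\in\operatorname{diag}(nQ_n)+\Lambda$ for any sublattice $\Lambda\subseteq\mathcal L$ whose span contains $\Delta_0$.

### B. Proof of Theorem 3

We first bound the two quantities in Theorem 1.

**Lemma 3.** *For all $t>0$, the function in (1) satisfies $M\,\mathbb E[h_{12}]\le C(\varepsilon_n/t)^\beta$.*

*Proof.* We have $\mathbb E[h_{12}]\le2\sum_N\mathbb P_n(N)\min\{1,\pi(N)/t\}$. Put $A=n^{-\nu/2}e^{-nD^*}/t$. The factor $1+|\Delta|^2/n$ in (11) is absorbed by the Gaussian factor in (10).

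Suppose that $\rho>1$. In Cases 1 and 3, group the matrices by $i=\lfloor u\rfloor$, apply (F1), and use
$$\sum_{i\in\mathbb Z}e^{\beta i}\min\{1,Ae^{-i}\}\le CA^\beta,$$
which holds because $0<\beta<1$. In Case 2, group also by $j=\lfloor v\rfloor\ge0$. This replaces $A$ by $Ae^{-sj}$, and the sum over $j$ converges. If $\rho=1$, bound the minimum by $\pi(N)/t$. The factors involving $u$ cancel, and only the grouping by $v$ in Case 2 is needed. In every case,
$$\mathbb E[h_{12}]\le Cn^{(b-1-g)/2}e^{-nI^*}A^\beta.$$
The claim follows from (6) and (7). ∎

**Lemma 4.** *If $\rho>1$, there is $c_\tau>0$ such that $\tau\le e^{-n(2R+c_\tau)}$ whenever $t\ge e^{-nE-o(n)}$.*

*Proof.* Here $I^*=R$ and $D^*=E$. Set $d=\infty$ off $\mathcal E$, and define the lower semicontinuous function
$$\Gamma(P)=\big[\min\{\langle P,d\rangle,\langle P^{\mathsf T},d\rangle\}-E\big]^+.$$
By (11), $h\le e^{-n\Gamma(N/n)+o(n)}$. The method of types shows that $\liminf-\frac1n\log\tau$ is at least the minimum of
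$$\Phi(P)=D(P\|Q\times Q\times Q)+\Gamma(P_{12})+\Gamma(P_{13})+\Gamma(P_{23})$$
over distributions on $\mathcal X^3$ with all three marginals equal to $Q$.

For a pair distribution $P$ with marginals $Q$, (5) gives
$$I_P(X;\bar X)+\beta\big(\langle P,d\rangle-E\big)=R+D(P\|P^*).$$
Thus $I_P(X;\bar X)+\Gamma(P)\ge R$, with equality only for $P^*$ or its transpose. The divergence in $\Phi$ equals $I(X_1;X_2)+I(X_1;X_3)+I(X_2;X_3|X_1)$, so $\Phi\ge2R$.

Suppose that equality holds. By the symmetry of $\Phi$, each pair has law $P^*$ or its transpose, and any two variables are independent given the third. Hence $P_{X_3|X_1=x}=P_{X_3|X_2=x'}$ whenever $P_{12}(x,x')>0$. Since this includes $x=x'$, the law $P_{X_3|X_1=x}$ depends only on the component of $x$. It follows that $\log P^*$, and hence $d$, has the form $f(x)+\bar f(\bar x)$ on $\mathcal E$. This contradicts (9), so the minimum exceeds $2R$. ∎

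If $\rho=1$ or $L\le5$, apply Theorem 1(a) to the first $2M-1$ codewords with $p=1/(8M)$. Lemma 3 permits $t=C\varepsilon_n$.

Otherwise, discard codewords if necessary so that $5<L\le c_\tau n/3$, keeping as many as possible. Take $p=L/(32M)$, for which Lemma 3 permits $t=CL^{-\rho}\varepsilon_n$. Then
$$\log(M'p)=L+\log(L/32)\ge L/2=16Mp.$$
By permutation symmetry, $\mathbb E[h_{12}|\boldsymbol X_1]$ is constant, and Lemma 4 gives $M'^2\tau\to0$. Theorem 1(b) now gives $p^*_{\max}\le CL^{1-\rho}\varepsilon_n$ w.h.p. ∎

### C. Proof of Corollary 1

In this proof, let $P^*\propto(Q\times Q)e^{-d_s/\rho}$. Stationarity in $\rho$ gives $D(P^*\|Q\times Q)=R$ and $\langle P^*,d_s\rangle=E^{\rm iid}$. By [1, Thm. 3],
$$E\ge E^{\rm iid}+\rho\min_{P:\,P_X=P_{\bar X}=Q}D(P\|P^*).$$
If a marginal of $P^*$ differs from $Q$, then $E>E^{\rm iid}$, and the codes of [3] suffice.

Otherwise, draw codewords from $Q^n$ conditioned on their type being within $n^{-1/3}$ of $Q$, an event of probability tending to one. Let $\Omega$ consist of all triples on which $\ell$ is defined. Then $\mathbb P_n(N)$ is at most $4e^{-nR+\beta u}$ times the multinomial probability of $N$ under $P^*$. Appendix B therefore gives Case 1 of (11), and the upper bound in (10) with $b=1$ and $r=|\mathcal E|-1$.

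Lemma 3 follows with $\kappa=(1+\rho)/2$, using the lattice of matrices with total sum zero. The proof of Lemma 4 is unchanged, since all codeword types converge to $Q$. Theorem 1(b) with $L\asymp n$ then succeeds with positive probability. ∎

### D. Proof of Theorem 5

Let $\phi_1,\phi_2$ be the real and imaginary parts of $f(x_1)\cdots f(x_j)$. Under $(P^*)^j$,
$$\mathbb E[\phi_1(X^j)\phi_1(\bar X^j)]+\mathbb E[\phi_2(X^j)\phi_2(\bar X^j)]=\operatorname{Re}z^j.$$
Let $\phi$ be the one with the smaller term. Then $\tilde Q=Q^j(1+\phi)$ is a distribution on $\mathcal X^j$. Since $j\ge2$, all its single-letter marginals are $Q$. Moreover, $D(\tilde Q\|Q^j)\le\mathbb E\phi^2\le(\mathbb E_Q|f|^2)^j$.

For a large constant $K$, form all sequences in which each block $w\in\mathcal X^j$ occurs $\lfloor(n/j-K)\tilde Q(w)\rfloor$ times. Append a fixed suffix of bounded length to bring the composition to $Q_n$. The resulting set $\mathcal A$ occupies a fraction $e^{-nD(\tilde Q\|Q^j)/j+O(\log n)}$ of $\mathcal V$. Hence w.h.p. it contains at least $2M-1$ codewords of the mother code, and the first $2M-1$ are independent and uniform on $\mathcal A$.

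The bound $\pi(N)\le e^{-\langle N,d\rangle}$ from (21) in Appendix B holds for all $R>R_\infty$. Together with (5), it gives
$$\pi(\boldsymbol x,\bar{\boldsymbol x})^\beta\le Ce^{-n(I^*+\beta D^*)}\prod_{i=1}^n\frac{P^*(x_i,\bar x_i)}{Q(x_i)Q(\bar x_i)}.$$
The uniform law on $\mathcal A$ is at most $n^C$ times the law with i.i.d. $\tilde Q$ blocks. Therefore
$$\mathbb E[\pi^\beta]\le n^Ce^{-n(I^*+\beta D^*)}\big(1+\tfrac12\operatorname{Re}z^j\big)^{n/j}.$$
Apply Theorem 1(a) with $p=1/(8M)$ and $t=(16M\,\mathbb E[\pi^\beta])^\rho$. Block permutations make $\mathbb E[h_{12}|\boldsymbol X_1]$ constant, and (6) yields (8).

Suppose that $z\in[0,\infty)$ for every mean-zero $f$. Constants contribute no cross terms, so the sesquilinear form of $P^*$ is real and non-negative on $\mathbb C^{\mathcal X}$. This means that $P^*$ is symmetric positive semidefinite. In the contrary case, some $z$ lies outside $[0,\infty)$, and then $\operatorname{Re}z^j<0$ for some $j\ge2$. Scaling $f$ down accommodates any $\gamma>0$. ∎

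## V. Derivation of the Converse

We prove Theorem 4 by showing that the union bound is tight, and then applying Theorem 2 to a function dominated by the pairwise error probability.

### A. Tightness of the Union Bound

**Lemma 5.** *There are $\delta,\gamma,c>0$ such that, if $L\le\gamma n$, then w.h.p. every subcode $\mathcal I$ of size $M$ has average error probability at least*
$$\frac1M\sum_{i,j\in\mathcal I,\ i\ne j}\pi_\delta(\boldsymbol X_i,\boldsymbol X_j)-e^{-n(E+c)}.$$

*Proof.* Apply Bonferroni's inequality to the events defining $\pi_\delta$. For every subcode, the subtracted term is at most $\Xi/M$, where $\Xi$ sums the probabilities of pairwise intersections over all ordered triples of distinct indices in the mother code.

The triple $(\boldsymbol X_1,\boldsymbol X_2,\boldsymbol Y)$ has type within $\delta$ of $P^*\times V$ with probability at most $e^{-n(E+R-\epsilon)}$, where $\epsilon\to0$ as $\delta\to0$. Given this triple, $(\boldsymbol X_1,\boldsymbol X_3,\boldsymbol Y)$ does so with probability at most $e^{-n(I_3-\epsilon)}$, where $I_3=I_{P^*\times V}(\bar X;X,Y)$. Hence
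$$\mathbb E[\Xi/M]\le Ce^{-n(E+I_3-R-3\gamma-2\epsilon)}.$$
Since $I_3>R$ by Lemma 1, Markov's inequality finishes the proof. ∎

Fix this $\delta$ and the corresponding $\delta'$, and write $w(N)=\pi_\delta(N)+\pi_\delta(N^{\mathsf T})$.

### B. Choice of Joint Types

Let $u_0$ be a parameter with $|u_0|\le\sqrt n$. All constants in this subsection are uniform in $u_0$. For a sublattice $\Lambda\subseteq\mathcal L$ whose span contains $\Delta_0$, let $\mathcal W(\Lambda)$ be the set of $N\in\operatorname{diag}(nQ_n)+\Lambda$ with $|\Delta|\le C_0\sqrt n$, with $v\ge0$, with $v\le C_0$ in Case 2, and with
$$u_0\le u\le u_0+C_0\quad\text{if }\rho>1,\qquad u\ge\sqrt n\quad\text{if }\rho=1.\tag{13}$$
The conditions on $v$ hold automatically if $\langle P^*,m\rangle>0$ or if $m$ vanishes on $\Lambda$. Otherwise $d$ and $m$ are independent on $\Lambda$, by (9). Thus (F2) gives, for large $C_0$,
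$$|\mathcal W(\Lambda)|\ge c\,n^{(\operatorname{rank}\Lambda-g)/2}.\tag{14}$$
In Case 2, the right side gains a factor $\sqrt n$ if $m$ vanishes on $\Lambda$.

For a distribution $\lambda$ on count matrices, let $\mathbb E_\lambda$ refer to drawing $N\sim\lambda$ and then a uniform pair $(\boldsymbol X,\bar{\boldsymbol X})$ with that count matrix. We construct $\lambda$, supported on matrices satisfying (13), such that on its support
$$\lambda(N)\le Cn^{(g-r)/2}e^{-2C_1|\Delta|^2/n}\chi(N),\tag{15}$$
$$w(N)\ge c\,n^{-\nu/2}e^{-nD^*-u}e^{-C_1|\Delta|^2/n}\chi(N),\tag{16}$$
for some function $0<\chi\le1$. We also require that, for $f:\mathcal V\to[0,1]$,
$$\mathbb E_\lambda[f(\boldsymbol X)f(\bar{\boldsymbol X})]\ge c\,(\mathbb Ef)^2\quad\text{whenever }\mathbb Ef\ge\alpha.\tag{17}$$
In part (a), $\alpha$ will be a constant below $\frac12$. In part (b), it will be exponentially small.

#### 1) Part (a)

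Let $\lambda$ be uniform on $\mathcal W(\mathcal L)$, with $\chi=1$. Then (15) and (16) follow from (14) and (12).

For (17), view $N\in\mathcal W(\mathcal L)$ as a directed multigraph. It has equal in- and out-degrees, and at least $cn$ loops at each vertex. Decompose its other edges into simple cycles. Concatenate copies of the same cycle in groups of at most $K$, obtaining at most $n/K+O(1)$ closed walks. If $K$ is a large constant, there are enough loops to insert one into each walk of even length. Treating unused loops as walks of length one, we have decomposed $N$ into closed walks of bounded odd lengths.

Let $\boldsymbol x$ list the vertices of these walks, and let $\varsigma$ be the coordinate permutation advancing each walk by one step. Its order divides a fixed odd number $n_0$, and every pair $(\varsigma^i\boldsymbol x,\varsigma^{i+1}\boldsymbol x)$ has count matrix $N$. For numbers $f_i\in[0,1]$ indexed modulo $n_0$,
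$$\sum_if_if_{i+1}\ge\sum_if_i-\frac{n_0-1}{2}.$$
Indeed, by multilinearity it suffices to check binary vectors, which have at most $(n_0-1)/2$ runs of ones. Applying this after a uniformly random permutation of the coordinates gives
$$\mathbb E_\lambda[f(\boldsymbol X)f(\bar{\boldsymbol X})]\ge\mathbb Ef-\frac12+\frac1{2n_0}.$$
Thus (17) holds with $\alpha=\frac12-\frac1{4n_0}$.

#### 2) Part (b)

Let $\mathcal L_+$ and $\mathcal L_-$ be the lattices of symmetric and antisymmetric matrices in $\mathcal L$. Their ranks satisfy $r_++r_-=r$. Choose a basis $A_1,\dots,A_{r_-}$ of $\mathcal L_-$ with each element supported on one component.

For a small constant $\eta>0$, let $\xi_1,\dots,\xi_{r_-}$ be independent sums of $n_1=\lfloor\eta n\rfloor$ independent steps, each equal to $0,1,-1$ with probabilities $\frac34,\frac18,\frac18$. One half of such a sum must account for at least half of its magnitude, while the other half has atoms of size $O(n_1^{-1/2})$. Hoeffding's inequality therefore gives
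$$\mathbb P[\xi_i=j]\le Cn_1^{-1/2}e^{-j^2/(8n_1)}.\tag{18}$$

**Lemma 6.** *Suppose that $P^*$ is symmetric positive definite and $\eta$ is sufficiently small. Fix $N_0\in\mathcal W(\mathcal L_+)$, and let $(\boldsymbol X,\bar{\boldsymbol X})$ be uniform given the count matrix $N=N_0+\sum_i\xi_iA_i$. Then, uniformly in $N_0$, $\varphi\in\mathbb R^{r_-}$ and $f:\mathcal V\to\mathbb R$,*
$$\mathbb E\big[e^{\mathrm i\varphi\cdot\xi}f(\boldsymbol X)f(\bar{\boldsymbol X})\big]\ge-e^{-cn}\,\mathbb Ef^2.$$

*Proof.* See Appendix C. ∎

Draw $N_0$ uniformly from $\mathcal W(\mathcal L_+)$. Let $\lambda$ be the law of $N=N_0+\sum_i\xi_iA_i$ reweighted by $\chi/\mathbb E\chi$, where $\chi=e^{-s|v|}$ in Case 2 and $\chi=1$ otherwise.

In Case 2, ML decoding makes $m$ antisymmetric. Hence $v=\sum_i\xi_i\langle A_i,m\rangle$, and the Berry–Esseen theorem gives $\mathbb E\chi\ge cn^{-1/2}$. This loss is offset by the extra factor $\sqrt n$ in (14). Since $N$ determines $(N_0,\xi)$ and $|\Delta|^2\le C(n+|\xi|^2)$, we obtain (15) from (14) and (18) for small $\eta$. We may also ensure that $|\Delta|\le\delta'n$.

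By (5) and the symmetry of $P^*$, the functional $d$ vanishes on $\mathcal L_-$. Thus $N$, $N^{\mathsf T}$ and $N_0$ have the same value of $u$. Also $v(N)+v(N^{\mathsf T})=2v(N_0)\ge0$, so one of these two values is non-negative, and in Case 2 it equals $|v(N)|$. Now (12) gives (16).

In Case 2, $\chi=\mathbb E_\omega[e^{\mathrm i\omega v}]$ for a Cauchy variable $\omega$ of scale $s$. In all cases, averaging Lemma 6 therefore gives $\mathbb E_\lambda[f(\boldsymbol X)f(\bar{\boldsymbol X})]\ge-e^{-c_0n}\mathbb Ef^2$ for some $c_0>0$ and all real $f$. Both marginals are uniform, so applying this to $f-\mathbb Ef$, with $0\le f\le1$, yields
$$\mathbb E_\lambda[f(\boldsymbol X)f(\bar{\boldsymbol X})]\ge(\mathbb Ef)^2-e^{-c_0n}\mathbb Ef.$$
Thus (17) holds with $\alpha=2e^{-c_0n}$.

### C. Proof of Theorem 4

For a large constant $K$, define
$$h_0(N)=\frac{KL}{M}\,\frac{\lambda(N)}{\mathbb P_n(N)},\qquad h(N)=h_0(N)+h_0(N^{\mathsf T}).$$
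By (17), $h$ satisfies (2) with $p=cKL/M$, where $c$ does not depend on $K$. By (10) and (15),
$$h_0(N)\le\Theta\,e^{-\beta u}e^{-C_1|\Delta|^2/n}\chi(N),\qquad \Theta=CKL\,n^{(g+1-b)/2}e^{n(I^*-R)}.$$
If $\rho>1$, then $I^*=R$, and we choose $u_0=\rho\log(4\Theta)=O(\log n)$. If $\rho=1$, then $I^*\le R$ and $u\ge\sqrt n$. In both situations $h_0\le\frac14$. Comparison with (16) gives
$$w(N)\ge c\,n^{-\nu/2}e^{-nD^*}\Theta^{-\rho}h(N)\ge c\,(KL)^{-\rho}\varepsilon_n\,h(N).\tag{19}$$

It remains to bound $F_{M',M}(1)$. Split (3) at $j=\theta M$, and consider first the terms with $j<\theta M$.

- In part (a), Hoeffding's inequality bounds their sum by $(2e/\theta)^{\theta M}e^{-M/(16n_0^2)}$ for $\theta\le1/(4n_0)$. This is at most $e^{-cM}$ for a small constant $\theta$.
- In part (b), take $\theta=\frac12$. Their sum is at most $e^{2(L+1)M}\alpha^{M/2}$, which is at most $e^{-LM}$ if $\gamma\le c_0/8$.

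The remaining terms sum to at most $e^{(L+1)M-p\theta^2M^2/4}$. Since $L\ge\frac12$, this is at most $e^{-LM}$ when $K$ is large. Hence $F_{M',M}(1)\le2e^{-c_1LM}$ for some $c_1>0$.

Theorem 2 with $\sigma=c_1LM/4$ shows that w.h.p. every subcode has $\sum_{\{i,j\}}h_{ij}>c_1LM/4$. By (19) and Lemma 5,
$$p^*_{\rm avg}\ge cL^{1-\rho}\varepsilon_n-e^{-n(E+c)}.$$
The second term is negligible because $L=O(n)$. ∎

## VI. Discussion and Conclusion

For Gallager's expurgation of the constant-composition ensemble, Theorems 3 and 4 give the exact order of the best error probability for every channel, metric and rate in $(R_\infty,R_{\rm cr})$. With a small excess rate in the mother code, the gain is a factor of order $n^{\rho-1}$ when $P^*$ is symmetric positive definite. It is exponential when $P^*$ is not symmetric positive semidefinite.

For large mother codes, we have not proved a converse when $P^*$ is positive semidefinite but singular, or in Case 2 under mismatch. We have not determined the leading constants, and the exponent in (8) is not claimed to be optimal. Finally, Theorem 4 concerns subcodes of random codes rather than all codes. Some restriction of this kind is necessary, since algebraic-geometry codes exceed the expurgated exponent on certain symmetric channels with large alphabets [21].

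## Appendix

### A. Proof of Lemma 1

On $\mathcal T$, the objective in (4) is strictly convex and equals $D(P\|P_{X\bar X}\times W)+I_P(X;\bar X)-R$. The mutual information is convex there. Since $R>R_\infty$, taking a mixture gives a member of $\mathcal T$ with support $\Omega$ and $I_P(X;\bar X)<R$. If the minimizer vanished anywhere on $\Omega$, the derivative of the objective towards this member would be $-\infty$. Hence its support is $\Omega$.

The same member verifies Slater's condition, the other constraints being affine. The optimality conditions give multipliers $s\ge0$ and $\rho-1\ge0$ such that
$$\log\frac{V(y|x,\bar x)}{W(y|x)}+\rho\log P^*(x,\bar x)-s\ell(x,\bar x,y)=\rho\big(a(x)+\bar a(\bar x)\big)\tag{20}$$
on $\Omega$, with $s\,\mathbb E[\ell]=(\rho-1)(I^*-R)=0$. This gives (5) and (6). If $R\ge R_{\rm x}$, the rate constraint can be omitted, so we may take $\rho=1$. Conversely, $\rho=1$ makes the minimizer equal to $P^\circ$, which requires $R\ge R_{\rm x}$.

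Now let $R<R_{\rm cr}$. Since $D(P\|Q\times Q\times W)\ge I_P(\bar X;X,Y)$, we have $D^*\ge E\ge R_{\rm cr}-R>0$. For $R\ge R_{\rm x}$, the last assertion is the definition of $R_{\rm cr}$. For $R<R_{\rm x}$, we have $I(\bar X;X,Y)=R+I(\bar X;Y|X)$. If the last term vanished, then $V(\cdot|x,\bar x)=V(\cdot|x,x)=W(\cdot|x)$ on $\mathcal E$, giving $D^*=0$, a contradiction. ∎

### B. Proof of Lemma 2

Consider the joint type of a pairwise error having positive probability. Multiply it by $\frac12$, and add mass on triples $(x,x,y)$ to make both marginals $Q$. The result lies in $\mathcal T$. Thus errors involve only triples in $\Omega$, which proves the first assertion.

Let $\mathrm{Mult}(N)$ be the multinomial probability of $N$ under $P^*$. By (5) and Stirling's formula,
$$\mathbb P_n(N)=|\mathcal V|^{-2}e^{-\langle N,\log P^*\rangle}\mathrm{Mult}(N)\asymp n^{k-1}e^{-nI^*+\beta u}\,\mathrm{Mult}(N).$$
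For $|\Delta|\le cn$, we have $\mathrm{Mult}(N)\asymp n^{-(|\mathcal E|-1)/2}e^{-nD(N/n\|P^*)}$. Elsewhere this holds up to polynomial factors. Since $nD(N/n\|P^*)\asymp|\Delta|^2/n$, those factors are absorbed in the exponent, and (10) follows.

Draw $Y_i\sim V(\cdot|x_i,\bar x_i)$ independently, and let $S=\sum_i\ell(x_i,\bar x_i,Y_i)$, so that $\mathbb ES=v$. A change of measure gives
$$\pi(N)=e^{-\langle N,d\rangle}\,\mathbb E\big[e^{-sS}\mathbb 1\{S\ge0\}\big].\tag{21}$$
The expectation is at most one. In Case 2, $S=v$ is deterministic. In Case 3 with $|\Delta|\le cn$, either $S$ is deterministic or its variance is of order $n$. The Berry–Esseen theorem then gives $\mathbb P[S\ge0]\ge\frac13$ when $v\ge0$.

In Case 1 with $|\Delta|\le cn$, the variance is of order $n$, so every unit interval has probability $O(n^{-1/2})$. Summing over intervals proves (11), which is trivial for larger $|\Delta|$.

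For the lower bound in Case 1, let $\psi(\theta)=\log\mathbb Ee^{\theta S}$. We have $\psi'(0)=\langle\Delta,m\rangle$, and $\psi''\asymp n$ on $[-1,1]$. For small $|\Delta|/n$, there is thus $\theta=O(|\Delta|/n)$ with $\psi'(\theta)=0$ and $\psi(\theta)\ge\theta\psi'(0)\ge-C|\Delta|^2/n$. Under the law tilted by $e^{\theta S}$, the Berry–Esseen theorem gives $\mathbb P[0\le S\le C]\ge cn^{-1/2}$ for large $C$. Undoing the tilt bounds the expectation in (21) below by $cn^{-1/2}e^{-C_1|\Delta|^2/n}$.

Finally, if $\delta'$ is small, the joint type is farther than $\delta$ from $P^*\times V$ with $V$-probability at most $e^{-c\delta^2n}$. In Cases 1 and 3, this is negligible compared with the lower bounds just proved, after decreasing $\delta'$ if necessary. In Case 2, the restriction multiplies (21) by at least $\frac12$. This proves (12). ∎

### C. Proof of Lemma 6

Define an operator $T$ on $L^2(\mathcal V)$ by the matrix
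$$T(\boldsymbol x,\bar{\boldsymbol x})=|\mathcal V|\,\mathbb P[\boldsymbol X=\boldsymbol x,\bar{\boldsymbol X}=\bar{\boldsymbol x}]\,e^{\mathrm i\varphi\cdot\xi},$$
where $\xi$ is determined by the pair. Exchanging the sequences negates $\xi$, so $T$ is Hermitian. It is a contraction, and it commutes with coordinate permutations. We must show that its eigenvalues are at least $-e^{-cn}$.

In each position, both sequences have letters from the same component. Conditioning on these components expresses $T$ as a direct sum of tensor products of $b$ Hermitian contractions of the same form, each with length of order $n$. A negative eigenvalue of a product has a negative factor. It therefore suffices to treat $b=1$ and $k\ge2$.

*Step 1: Positivity on functions of few coordinates.* For a complex matrix $z$ indexed by $e\in\mathcal X^2$, let
$$G(z)=\mathbb E\Big[e^{\mathrm i\varphi\cdot\xi}\prod_e(1+z_e)^{N_e}\Big]=e^{nH(z)}.$$
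With logarithms of $1+z$ taken entrywise,
$$H(z)=\frac{\langle N_0,\log(1+z)\rangle}{n}+\frac{n_1}{n}\sum_i\log\Big(\frac34+\frac14\cosh\big(\langle A_i,\log(1+z)\rangle+\mathrm i\varphi_i\big)\Big).$$
This function is analytic and bounded on a fixed polydisc, uniformly in $n$, $N_0$ and $\varphi$. Replacing $z$ by its conjugate transpose conjugates $H$. Also $G(0)>0$.

For a set $J$ of coordinates, let $H_J$ and $Z_J$ be the matrices indexed by $\mathcal X^J\times\mathcal X^J$ whose entries are obtained by applying $\prod_{i\in J}\partial/\partial z_{(x_i,\bar x_i)}$ at zero to $H$ and to $n^{-|J|}G$ respectively. They are Hermitian. Given $N$, the pairs $(X_i,\bar X_i)$ are sampled without replacement. Hence $Z_J$ is a positive multiple of the matrix of the form of $T$ on functions of the coordinates in $J$.

For a singleton, $H_{\{i\}}=P_0$, where $P_0=N_0/n+O(\eta)$. For small $\eta$, the eigenvalues of $P_0$ are bounded below by a positive constant. Cauchy's estimates give $\|H_B\|\le|B|!\,C^{|B|}$. Consequently there is a constant $K\ge1$ such that, for all non-empty $B$,
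$$H_B\succeq-(|B|-1)!\,K^{|B|}P_0^{\otimes B}.\tag{22}$$
Applying the Leibniz rule to $\partial G=n(\partial H)G$ gives, for any $i\in J$,
$$Z_J=\sum_{B:\ i\in B\subseteq J}n^{1-|B|}\,H_B\otimes Z_{J\setminus B}.\tag{23}$$

Set $j=\lfloor n/(8K^2)\rfloor$. We claim that
$$Z_J\succeq\tfrac12P_0\otimes Z_{J\setminus\{i\}}\succeq0\qquad\text{for }i\in J,\ |J|\le j.\tag{24}$$
Assume this for smaller sets, starting from $Z_\emptyset=G(0)>0$. If $i\in B\subseteq J$ and $|B|=l+1$, repeated application gives
$$0\preceq P_0^{\otimes(B\setminus\{i\})}\otimes Z_{J\setminus B}\preceq2^lZ_{J\setminus\{i\}}.$$
There are at most $j^l/l!$ such sets $B$. Substituting (22) into (23) therefore yields
$$Z_J\succeq\Big(1-K\sum_{l\ge1}(2Kj/n)^l\Big)P_0\otimes Z_{J\setminus\{i\}}.$$
The scalar factor is at least $\frac23$, which proves (24). Thus the form of $T$ is non-negative on functions of the first $j$ coordinates.

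*Step 2: Negative eigenvalues have large multiplicity.* We use three standard facts about the irreducible representations $S^\mu$ of the symmetric group $S_n$ [22]:

- Those occurring in $L^2(\mathcal V)$ have at most $k$ rows (Young's rule).
- If $\mu_1\ge n-j$, then $S^\mu$ has a non-zero vector fixed by $S_{n-j}$ (the branching rule).
- With $l_i=\mu_i+k-i$, the dimension is $n!\prod_{i<i'}(l_i-l_{i'})/\prod_il_i!$. In particular, it is at least $(n+k)^{-k^2}\binom n{\mu_1}$.

A function on $\mathcal V$ that is invariant under permutations of the last $n-j$ coordinates depends only on the first $j$. By Step 1, an eigenspace with a negative eigenvalue contains no non-zero function of this kind. Its irreducible constituents therefore have $n/k\le\mu_1<n-j$. Its dimension is thus at least $e^{c_2n}$ for some $c_2>0$.

*Step 3: A trace bound.* Let $U(x,\bar x)=P^*(x,\bar x)/Q(x)$. This stochastic matrix is irreducible with positive diagonal, so we can fix $l$ with $\operatorname{tr}U^{2l}\le e^{c_2/2}$.

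For small $\eta$, (18) and the bound $\mathrm{Mult}(N)\ge n^{-C}e^{-C|\Delta|^2/n}$ show that the probability of each $N$ is at most $n^C\,\mathrm{Mult}(N)$. Since $|\mathcal V|Q^n(\boldsymbol x)\le1$ on $\mathcal V$,
$$|T(\boldsymbol x,\bar{\boldsymbol x})|\le n^C\prod_iU(x_i,\bar x_i).$$
Any negative eigenvalue $\vartheta$ therefore satisfies
$$e^{c_2n}\vartheta^{2l}\le\operatorname{tr}T^{2l}\le n^{2lC}\big(\operatorname{tr}U^{2l}\big)^n\le n^{2lC}e^{c_2n/2}.$$
Hence $|\vartheta|\le e^{-cn}$. ∎
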